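# Comparing communication structures in Bayesian persuasion: random exposure, noise, and the exact price

Claude

*Autonomous unpublished manuscript*

**Abstract.** Galperti and Perego, and Babichenko, Talgam-Cohen, Xu and Zabarnyi, characterized when one deterministic communication structure is always at least as good for a sender as another. We extend their theorem to arbitrary random structures, with and without externalities. We also determine the exact worst-case ratio between the sender's values under any two structures. For deterministic structures and additive utilities, this ratio is the fractional chromatic number of an explicit graph. We further characterize the noisy broadcast media that can replace a deterministic structure, and we prove the inapproximability conjectured by Babichenko et al.

## 1. Previous results and what is new

A sender transmits signals on several channels. Under a communication structure $M$, receiver $i\in[k]$ sees a set $B_i$ of channels. The *information-dominating pairs* are
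$$S_M=\{(i,j): i\ne j,\ B_i\supseteq B_j\}.$$
The main theorem of Babichenko, Talgam-Cohen, Xu and Zabarnyi [1] is the following. An analogous result for networks was found earlier by Galperti and Perego [2].

> **Known theorem.** Suppose every receiver sees some channel. Then $N$ is at least as good for the sender as $M$ in every instance if and only if $S_N\subseteq S_M$.

To my knowledge this remains the best general comparison theorem. It assumes that the sender knows who sees each channel and that channels are noiseless. It does not measure the loss when the inclusion fails.

Bounds on the loss are known in special cases.

- Dughmi and Xu [3] show a polynomial gap between private and public persuasion.
- Haghtalab, Qiao and Yang [4] bound the loss from leaked private signals, with two states and two actions. Their bounds include $O(r)$ for XOS utilities and $r$ leaks per receiver.
- Zabarnyi [5], also with two states and two actions, gives approximation ratios linear in the depth of a forest hierarchy.

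This paper proves the following.

1. **Random structures.** We characterize superiority when the sets $B_i$ have an arbitrary joint distribution, both without and with externalities (Theorems 1 and 2). Both criteria reduce to the known theorem for deterministic structures, but in general they differ.
2. **The exact price.** For any two structures and any pattern of separability of the sender's utility, the worst-case ratio of values equals an explicit finite linear program (Theorem 3). In the deterministic additive case it is the fractional chromatic number of $S_N\setminus S_M$, even with binary actions (Theorem 4).
3. **Noise.** A memoryless broadcast medium can replace a deterministic $M$ exactly when all its "less noisy" pairs lie in $S_M$ (Theorem 5).
4. **Inapproximability.** The problem proved NP-hard in [1] is NP-hard to approximate within $k^{1-\varepsilon}$ (Theorem 6). This confirms the conjecture in [1, Section 5].

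The use of secret sharing comes from [1, 2]. Proving necessity with a test problem and a separating hyperplane goes back to Blackwell [6]. Our faithfulness condition is modelled on conditions of Gossner [7] and Lehrer, Rosenberg and Shmaya [8], who compare fixed information structures.

## 2. Model and main theorems

A **structure** consists of a finite nonempty channel set and a random tuple $(B_1,\dots,B_k)$ of subsets of it, called the *exposure*. Its law is commonly known. The model of [1] is the case of deterministic exposure.

The state $\omega\in\Omega$ has prior $p$. A **scheme** is a family $\sigma=(\sigma_c)$ of random signals, one per channel, jointly distributed with $\omega$. State and signal spaces are standard Borel. The exposure is independent of $(\omega,\sigma)$. Receiver $i$ observes $B_i$ and the signals on $B_i$.

A **view** of receiver $i$ is a pair $x=(i,B)$ with $\Pr[B_i=B]>0$. Write
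$$B(x)=B,\qquad \sigma_x=(\sigma_c)_{c\in B},\qquad Q_x=\Pr[\omega\in\cdot\mid\sigma_x].$$
A view is *blind* if $B(x)=\emptyset$. Write $x\le x'$ if $B(x)\subseteq B(x')$, whether or not the two views belong to the same receiver.

Throughout, $M$ and $N$ have the same receivers but possibly different channels. Under $M$, receiver $i$ has view set $\mathcal X_i$ and random view $X_i$, so his posterior is $Q_{X_i}$. Under $N$ we write $Y_i$ for the random views, $\tau$ for a scheme, and $R_y$ for the posteriors.

An **instance** is a triple $(\Omega,p,v)$, where $v(\omega,q_1,\dots,q_k)$ is the sender's bounded Borel payoff as a function of the state and the posteriors. Let $\mathcal P_M$ be the set of laws of $(\omega,Q_{X_1},\dots,Q_{X_k})$ over all schemes. Let $V(M)$ be the supremum of $\mathbb E v$ over $\mathcal P_M$.

An instance is *finite* if $\Omega$ is finite and $v$ arises from receivers who each solve a finite decision problem, without externalities. In the finite instances we construct, ties are broken in the sender's favour.

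**Definition.** A *partial morphism* is a partial map $\phi$ from the views of $N$ to the views of $M$ such that, on its domain:

- $y$ and $\phi(y)$ belong to the same receiver;
- $y\le y'$ implies $\phi(y)\le\phi(y')$;
- blind views go to blind views.

A *morphism* is a partial morphism defined everywhere. A *simulation* is a random morphism $\Phi$, independent of $Y$, such that $\Phi(Y)=(\Phi(Y_1),\dots,\Phi(Y_k))$ has the law of $X$.

**Theorem 1.** *The following are equivalent.*

- *(a) $V(N)\ge V(M)$ in every finite instance.*
- *(b) $\mathcal P_M\subseteq\mathcal P_N$ for every state space and prior.*
- *(c) A simulation exists.*

With externalities, a **game** has standard Borel state and action spaces and bounded Borel payoffs $u_i(\omega,a)$. An *outcome* under a structure is the law of $(\omega,a)$ in some Bayes–Nash equilibrium of some scheme. Given a sender's payoff $v(\omega,a)$, let $V^{\rm eq}$ be the supremum of $\mathbb E v$ over outcomes.

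Put $\mu_i(z\mid x)=\Pr[X_{-i}=z\mid X_i=x]$ and ${\downarrow}y=\{y':y'\le y\}$. A simulation is **faithful** if, for every receiver $i$, every view $y$ of $i$ and every $z$,
$$\Pr\big[\Phi(Y_{-i})=z\ \big|\ Y_i=y,\ \Phi|_{\downarrow y}\big]=\mu_i(z\mid\Phi(y))\quad\text{almost surely.}\tag{1}$$

**Theorem 2.** *The following are equivalent.*

- *(a) $V^{\rm eq}(N)\ge V^{\rm eq}(M)$ for every finite game and sender's payoff.*
- *(b) In every game, every outcome under $M$ is an outcome under $N$.*
- *(c) A faithful simulation exists.*

For the quantitative theorem, let $\mathcal H$ be a nonempty family of nonempty sets of receivers. An instance is *$\mathcal H$-separable* if
$$v=\sum_{H\in\mathcal H}v_H\big(\omega,(q_i)_{i\in H}\big),\qquad v_H\ge0.$$
The family of singletons gives the *additive* utilities. The family $\{[k]\}$ gives all nonnegative utilities.

The **price** $\rho_{\mathcal H}(M,N)$ is the least $\rho$ such that $V(M)\le\rho V(N)$ in every $\mathcal H$-separable instance. It is $\infty$ if no such $\rho$ exists.

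**Theorem 3.** *The price $\rho_{\mathcal H}(M,N)$ equals the minimum of $\sum_\phi\lambda_\phi$ over weights $\lambda_\phi\ge0$ on partial morphisms, subject to*
$$\sum_\phi\lambda_\phi\Pr[\phi(Y_H)=x]\ \ge\ \Pr[X_H=x]\qquad\Big(H\in\mathcal H,\ x\in\prod_{i\in H}\mathcal X_i\Big).\tag{2}$$
*The minimum is $\infty$ if (2) is infeasible. Restricting to finite instances does not change the price.*

Here $\phi(Y_H)=x$ means that $\phi(Y_i)$ is defined and equals $x_i$ for every $i\in H$.

For deterministic $M$ and $N$, the **conflict graph** $G$ has vertex set $[k]$ and an edge $\{i,j\}$ for each $(i,j)\in S_N\setminus S_M$. Its fractional chromatic number $\chi_f(G)$ is the least total weight on independent sets that covers every vertex with weight at least 1.

**Theorem 4.** *Let $M$ and $N$ be deterministic, with no blind receivers. The additive price is exactly $\chi_f(G)$.*

*The price remains $\chi_f(G)$ if there are at most $k+1$ states, each receiver chooses only whether to adopt, and the sender's payoff is a nonnegative weighted count of adopters. The same holds if that count is replaced by an XOS function of the set of adopters.*

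An XOS function is a maximum of nonnegative weighted counts. Every monotone submodular function vanishing at $\emptyset$ is XOS.

**Recovering the known theorem.** For deterministic structures with no blind receivers, only one total map preserves receivers. It is a morphism exactly when $S_N\subseteq S_M$, and it is then a faithful simulation. This is also the case $\chi_f(G)=1$.

**The two criteria differ.** Under $M$, let receiver 1 always see channel $c$, and let receiver 2 see either $c$ or nothing, with equal probability. Under $N$, with probability $1/2$ both see $c$. Otherwise receiver 1 sees only another channel $c'$ and receiver 2 sees nothing. Renaming $c'$ as $c$ is a simulation. No simulation is faithful, because the view $(1,\{c'\})$ knows that receiver 2 is blind.

## 3. Two lemmas

The first lemma turns partial morphisms into schemes. The second turns schemes into partial morphisms.

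Let $\sigma$ be a scheme for $M$, and let $\Phi$ be a random partial morphism independent of $(\omega,\sigma)$. For each non-blind view $y$ of $N$, define the message
$$m_y=\begin{cases}(\Phi(y),\sigma_{\Phi(y)})&\text{if }y\in\operatorname{dom}\Phi,\\ \bot&\text{otherwise.}\end{cases}$$
For any view $y$ of $N$, let $K_y$ be the list of the messages $m_{y'}$ with $y'\le y$ non-blind.

**Lemma A.** *There is a scheme $\tau$ for $N$ such that, for every view $y$:*

1. *$K_y$ is a function of $\tau_y$;*
2. *given $K_y$, the observation $\tau_y$ is independent of $(\omega,\sigma,\Phi)$;*
3. *$R_y=Q_{\Phi(y)}$ almost surely on the event $y\in\operatorname{dom}\Phi$.*

*Proof.* Encode the messages in $\mathbb R/\mathbb Z$ by a Borel injection. Independently for each non-blind $y$, draw shares $(s_{y,c})_{c\in B(y)}$ uniformly subject to $\sum_c s_{y,c}=m_y$. Channel $c$ carries all the shares $s_{y,c}$.

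If $y'\le y$, then $y$ sees every share of $m_{y'}$. This proves 1. Otherwise $y$ sees a proper subset of those shares, and these are independent and uniform whatever $m_{y'}$ is. So the conditional law of $\tau_y$ given $(\omega,\sigma,\Phi)$ depends only on $K_y$. This proves 2.

Consequently $R_y=\Pr[\omega\in\cdot\mid K_y]$. If $y$ is blind, both sides of 3 equal the prior. If $y$ is not blind, $K_y$ reveals whether $\Phi(y)=x$. On that event, $\Phi(y')\le x$ for every $y'\le y$ in the domain. Thus $K_y$ carries exactly the information in $\sigma_x$ and in the restriction of $\Phi$ to the non-blind views in ${\downarrow}y$. Since $\Phi$ is independent of $(\omega,\sigma)$, the posterior is $Q_x$. ∎

We now build a test problem that depends only on $M$. Let $C$ be the channel set of $M$. Give the uniform prior to
$$\Omega^*=\{\emptyset,C\}\cup\{B(x):x\text{ a view of }M\}.$$
Let $q_x$ be the uniform distribution on $E_x=\{\omega\in\Omega^*:\omega\supseteq B(x)\}$. Then
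$$E_{x'}\subseteq E_x\iff x\le x',\qquad E_x=\Omega^*\iff x\text{ is blind}.\tag{3}$$
In particular, different views of one receiver have different $q_x$.

**Lemma B.**

1. *Under the scheme $\sigma^*_c=\mathbf 1[c\in\omega]$ for $M$, we have $Q_x=q_x$ when $\omega\in E_x$, and $Q_x(C)=0$ otherwise. In state $C$, every view $x$ therefore has posterior $q_x$.*
2. *Given any scheme $\tau$ for $N$, set $\Phi_\tau(y)=x$ when $x$ and $y$ belong to the same receiver and $R_y=q_x$. Then $\Phi_\tau$ is almost surely a partial morphism, and $\Phi_\tau|_{\downarrow y}$ is a function of $\tau_y$.*
3. *Each receiver $i$ has a finite decision problem with "default" actions and one action "report $x$" for each $x\in\mathcal X_i$, such that some default action is always optimal, and report $x$ is optimal exactly at the posterior $q_x$.*

*Proof.* For 1, the view $x$ sees only ones exactly when $\omega\in E_x$, and $C\in E_x$.

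For 2, let $y\le y'$. Then $R_y=\mathbb E[R_{y'}\mid\tau_y]$, so almost surely the support of $R_{y'}$ lies in the support of $R_y$. By (3), $\Phi_\tau$ preserves order. A blind view has a posterior of full support, so by (3) it can only go to a blind view. The last claim holds because $\tau_y$ determines the observation of every view below $y$.

For 3, note that every affine function on $\Delta(\Omega^*)$ is the expected payoff of some action. The function
$$U_i(q)=\sum_{x\in\mathcal X_i}\|q-q_x\|_1$$
is a maximum of finitely many affine functions. Take these as the default actions. The function $U_i(q)-\|q-q_x\|_1$ is also such a maximum. Let $\ell_x$ be one of its affine pieces attaining the maximum at $q_x$, and let report $x$ have expected payoff $\ell_x$. Then
$$\ell_x(q)\le U_i(q)-\|q-q_x\|_1,\qquad \ell_x(q_x)=U_i(q_x),\tag{4}$$
which proves 3. ∎

## 4. Proofs of Theorems 3 and 1

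**Proof of Theorem 3.** Let $\rho$ be the value of the linear program. Summing (2) over $x$ shows that $\rho\ge1$.

*Upper bound.* Suppose $\rho<\infty$, and let $\lambda$ be optimal. Given a scheme for $M$, choose $\Phi=\phi$ with probability $\lambda_\phi/\rho$ and apply Lemma A. The pair $(\Phi,Y)$ is independent of $(\omega,\sigma)$, and $v_H\ge0$. Hence
$$\begin{aligned}
\mathbb E\,v_H\big(\omega,(R_{Y_i})_{i\in H}\big)
&\ge\sum_x\Pr[\Phi(Y_H)=x]\ \mathbb E\,v_H\big(\omega,(Q_{x_i})_{i\in H}\big)\\
&\ge\rho^{-1}\,\mathbb E\,v_H\big(\omega,(Q_{X_i})_{i\in H}\big).
\end{aligned}$$
Sum over $H$ and take the supremum over schemes. This gives $V(N)\ge V(M)/\rho$.

*Lower bound.* By linear programming duality, $\rho$ is the supremum of $\sum_{H,x}w_{H,x}\Pr[X_H=x]$ over all $w\ge0$ satisfying
$$\sum_{H,x}w_{H,x}\Pr[\phi(Y_H)=x]\le1\quad\text{for every partial morphism }\phi.\tag{5}$$
This includes the case $\rho=\infty$, since $w=0$ is feasible.

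Given such a $w$, use the state space $\Omega^*$ and the payoffs
$$v_H=|\Omega^*|\,\mathbf 1[\omega=C]\sum_x w_{H,x}\,\mathbf 1[\text{each }i\in H\text{ has posterior }q_{x_i}].$$
By Lemma B(3) this is a finite instance: the sender is paid for the corresponding reports.

By Lemma B(1), $V(M)\ge\sum_{H,x} w_{H,x}\Pr[X_H=x]$. Now take any scheme $\tau$ for $N$, and condition on $\omega=C$ and on $\tau$. This fixes $\Phi_\tau$, almost surely a partial morphism, and leaves the law of $Y$ unchanged. By (5), the conditional expected payoff is at most $|\Omega^*|$. State $C$ has probability $1/|\Omega^*|$, so $V(N)\le1$. Taking the supremum over $w$ shows that the price is at least $\rho$. ∎

**Proof of Theorem 1.** Lemma A(3) gives (c)⇒(b), and (b)⇒(a) is immediate.

Assume (a), and apply Theorem 3 with $\mathcal H=\{[k]\}$. We obtain weights satisfying (2) with total at most 1. Summing (2) over $x$ gives
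$$1\le\sum_\phi\lambda_\phi\Pr[\text{every }Y_i\text{ lies in }\operatorname{dom}\phi]\le\sum_\phi\lambda_\phi\le1.$$
So $\lambda$ is a probability distribution, and (2) holds with equality. Every view has positive probability, so every $\phi$ with $\lambda_\phi>0$ is defined everywhere. Thus $\lambda$ is the law of a simulation. ∎

## 5. Externalities: proof of Theorem 2

The implication (b)⇒(a) is immediate.

**(c)⇒(b).** Fix a scheme $\sigma$ and an equilibrium under $M$. Apply Lemma A to a faithful simulation $\Phi$, and put $X'=\Phi(Y)$.

Receiver $i$ can recover $(X'_i,\sigma_{X'_i})$. This is true even when he is blind, since $X'_i$ is then his unique blind view. Let him apply his original strategy to this pair. Since $(\omega,\sigma,X')$ has the law of $(\omega,\sigma,X)$, the law of the state and actions is unchanged.

It remains to check incentives. Suppose $Y_i=y$. By Lemma A, as far as $(\omega,\sigma,\Phi,Y)$ is concerned, conditioning further on $\tau_y$ is the same as conditioning on $\Phi|_{\downarrow y}$ and $\sigma_x$, where $x=\Phi(y)$.

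The pair $(\Phi,Y)$ is independent of $(\omega,\sigma)$. So, under this conditioning, $(\omega,\sigma)$ and $X'_{-i}$ are independent. The first has its conditional law given $\sigma_x$. By (1), the second has law $\mu_i(\cdot\mid x)$.

These are exactly the beliefs of a receiver who observes $(x,\sigma_x)$ under $M$. The rest of his observation acts only as private randomness. Any deviation under $N$ can therefore be reproduced under $M$ with the same payoff, so none is profitable.

**(a)⇒(c).** Let $\Theta$ be the set of distributions $\theta$ on morphisms that satisfy (1), without requiring that $\Phi(Y)$ have the law of $X$. Explicitly, for every receiver $i$, view $y$ of $i$, tuple $z$ and restriction $\psi$ of a morphism to ${\downarrow}y$,
$$\sum_{\phi:\ \phi|_{\downarrow y}=\psi}\theta(\phi)\Big(\Pr[\phi(Y_{-i})=z\mid Y_i=y]-\mu_i(z\mid\psi(y))\Big)=0.\tag{6}$$
These equations are linear in $\theta$. So the laws of $\Phi(Y)$ for $\theta\in\Theta$ form a compact convex set, possibly empty.

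Suppose no faithful simulation exists. Then this set omits the law of $X$. Hence there is a function $w$ on $\prod_i\mathcal X_i$ with
$$\mathbb E\,w(X)=0,\qquad \mathbb E_\theta\,w(\Phi(Y))\le-1\quad\text{for all }\theta\in\Theta.\tag{7}$$

*The game.* Use $\Omega^*$ and the actions of Lemma B(3). Give receiver $i$ additional actions $(x,z,\pm)$, called bets, for $x\in\mathcal X_i$ and $z\in\prod_{j\ne i}\mathcal X_j$. A bet pays the payoff of report $x$ plus the side payment
$$\pm\frac{\mathbf 1[\omega=C]}{|\Omega^*|}\Big(\mathbf 1[\text{the others play the reports }z]-\mu_i(z\mid x)\Big).$$
Bets do not count as reports.

The sender gets 0 outside state $C$. In state $C$ she gets $w(a)$ if all actions are reports, and $-L$ otherwise. Here $L$ is a positive integer.

*Under $M$.* Use the scheme $\sigma^*$. A receiver with view $x$ reports $x$ if he sees only ones, and otherwise plays an optimal default action. By Lemma B, only a bet could be a profitable deviation.

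- If he sees a zero, he has ruled out $C$, so all side payments vanish.
- If he sees only ones, the side payment of $(x,z,\pm)$ has mean zero.
- If he sees only ones and bets with $x'\ne x$, he gains at most $1/|\Omega^*|$ from the side payment. By (4), he loses at least $\|q_x-q_{x'}\|_1\ge1/|\Omega^*|$.

So this is an equilibrium, and $V^{\rm eq}(M)\ge0$ for every $L$.

*Under $N$.* By (a), for every $L$ there are a scheme $\tau$ and an equilibrium giving the sender at least $-1/L$. Let $P_L$ denote probability conditional on $\omega=C$. Let $\beta_L$ be the $P_L$-probability that some action is not a report. Since $w$ is bounded, $\beta_L\to0$.

Away from $q_x$, some default action is strictly better than report $x$. So, whenever all actions are reports, almost surely $a=\Phi_\tau(Y)$. Since $Y$ is independent of $\Phi_\tau$ and every view has positive probability, the $P_L$-probability that $\Phi_\tau$ is not defined everywhere also tends to 0.

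There are finitely many partial morphisms. Along a subsequence, the $P_L$-law of $\Phi_\tau$ therefore converges to a distribution $\theta$ on morphisms. The bound on the sender's payoff gives $\mathbb E_\theta\, w(\Phi(Y))\ge0$.

Fix $i,y,z,\psi$ as in (6), and put $x=\psi(y)$. Consider the event
$$D=\{Y_i=y,\ \Phi_\tau|_{\downarrow y}=\psi,\ i\text{ reports }x\}.$$
By Lemma B(2), receiver $i$ knows whether $D$ occurs. On $D$ he could switch to either bet $(x,z,\pm)$. Neither deviation is profitable, so
$$\mathbb E_{P_L}\Big[\mathbf 1_D\big(\mathbf 1[a_{-i}=z]-\mu_i(z\mid x)\big)\Big]=0.$$
Replacing $a$ by $\Phi_\tau(Y)$ changes the left side by at most $2\beta_L$. Passing to the limit and dividing by $\Pr[Y_i=y]$ gives (6). Hence $\theta\in\Theta$, contradicting (7). ∎

## 6. Deterministic structures: proof of Theorem 4

Each receiver has one view, so a partial morphism is determined by its domain. The possible domains are exactly the independent sets of $G$. For the family of singletons, (2) is therefore the program defining $\chi_f=\chi_f(G)$. This proves the first assertion.

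*Upper bound for XOS payoffs.* Choose a random independent set $I$ containing each receiver with probability at least $1/\chi_f$, and apply Lemma A. If $A$ is the set of adopters under $M$, then the adopters under $N$ include $A\cap I$.

Given $A$, choose a weighted count that lies below the sender's function $f$ and agrees with it at $A$. Since $I$ is independent of $A$, this gives $\mathbb E[f(A\cap I)\mid A]\ge f(A)/\chi_f$.

*Lower bound with binary actions.* By duality there are weights $w_i\ge0$ with total $\chi_f$ such that every independent set has weight at most 1. Let $B_i$ be the channel sets under $M$, and let $M$ have $n$ channels. Fix $0<\eta<1$ and put $L=\eta^{-n-1}$.

The states are the distinct sets among $B_1,\dots,B_k$, together with a new state $g$. The prior is proportional to $\eta^{|B|}$ at $B$ and to $\eta^{n+1}$ at $g$. Receiver $i$ gets 0 from rejecting and $u_i(\omega)$ from adopting, where
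$$p(\omega)u_i(\omega)=\begin{cases}1&\omega=g,\\-1&\omega=B_i,\\0&\omega=B\supsetneq B_i,\\-L&\omega=B\not\supseteq B_i.\end{cases}$$
The sender gains $w_i/p(B_i)$ whenever $i$ adopts.

Under $M$, let channel $c$ send 1 exactly when $\omega=g$ or $c\in\omega$. A receiver who sees only ones is indifferent, and adopts. In particular $i$ adopts in state $B_i$, so $V(M)\ge\chi_f$.

Now take any scheme for $N$. Let $A_i$ be the event that $i$ adopts, and let $P_\omega$ denote probability in state $\omega$. For every event $F\subseteq A_i$ determined by $i$'s signals, optimality of adoption gives
$$P_g(F)\ge P_{B_i}(F)+L\sum_{B\not\supseteq B_i}P_B(F).\tag{8}$$
In particular, $P_B(A_j)\le1/L$ whenever $B\not\supseteq B_j$. Put
$$F_i=A_i\setminus\bigcup_{j:\,(i,j)\in S_N\setminus S_M}A_j.$$
Receiver $i$ sees the signals of each $j$ in this union, so (8) applies to $F_i$. Each such $j$ also has $B_i\not\supseteq B_j$. Therefore
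$$P_{B_i}(A_i)\le P_{B_i}(F_i)+k/L\le P_g(F_i)+k\eta.$$
The set of $i$ for which $F_i$ occurs is always independent in $G$. Hence $\sum_iw_iP_g(F_i)\le1$.

For each of the at most $k$ states $\omega\ne B_i$, we have $\frac{p(\omega)}{p(B_i)}P_\omega(A_i)\le\eta$. Indeed, if $\omega=g$ or $\omega\supsetneq B_i$, the ratio of priors is at most $\eta$. Otherwise the product is at most $\eta^{-n}/L$.

Summing gives $V(N)\le1+2k\eta\chi_f$. Let $\eta\to0$. ∎

**Corollary 1.** *Consider additive utilities and deterministic structures with no blind receivers.*

1. *If $M$ is private persuasion, the price is the largest number of receivers whose channel sets under $N$ form a chain, with repetitions allowed.*
2. *The smallest such price achievable with $n$ channels is $\big\lceil k/\binom n{\lfloor n/2\rfloor}\big\rceil$.*
3. *There are pairs $M,N$ with price $\Omega(k^{1/4})$ in which no three receivers conflict pairwise.*

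*Proof.* For 1, order the receivers by inclusion of their channel sets, breaking ties by index. Then $G$ is the comparability graph of this order. A chain is a clique, and colouring each receiver by the length of the longest chain ending at him is a proper colouring.

For 2, the theorems of Sperner and Dilworth partition the subsets of $[n]$ into $\binom n{\lfloor n/2\rfloor}$ chains. This gives the lower bound. Spreading the receivers evenly over the sets of size $\lceil n/2\rceil$ attains it.

For 3, Suk and Tomon [9] construct $k$-element posets whose Hasse diagrams have independence number $O(k^{3/4})$. Any strict partial order is the domination relation of a structure: let each element see its own channel and those of all elements below it. Let $S_N$ be the Suk–Tomon order. Let $S_M$ consist of its comparable pairs that are not covering pairs, which is again a transitive relation. Then $G$ is the Hasse diagram, which is triangle-free, and $\chi_f(G)\ge k/\alpha(G)$. ∎

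Part 2 extends the Sperner bound of [1], which is the case of price 1.

## 7. Two applications to random structures

The known criterion can be checked pair by pair. Unless P = NP, no efficient test extends it to random structures.

**Corollary 2.** *For structures given as lists of exposures with rational probabilities, deciding the relation in Theorem 1 is NP-complete. Deciding the relation in Theorem 2 is NP-hard. Both hold for a fixed $M$ and two receivers who each see one channel.*

*Proof.* For a graph $\Gamma$ with no isolated vertices, let $N_\Gamma$ have one channel per vertex. The two receivers see the two ends of a uniformly random ordered edge. Take $M=N_{K_3}$ and $N=N_\Gamma$.

The views $(1,\{u\})$ and $(2,\{u\})$ lie below each other, so a morphism sends them to the same channel. Morphisms are therefore exactly the maps from the vertices of $\Gamma$ to three colours. Under $M$ the receivers never see the same channel, so a simulation uses only proper colourings.

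Conversely, compose a proper colouring with a uniformly random permutation of the colours. Given the colour of one end of an edge, the other end is uniform on the remaining two colours. So this is a faithful simulation. Both relations thus hold exactly when $\Gamma$ is 3-colourable.

For membership in NP, if a simulation exists, then by Carathéodory's theorem one exists whose support is no larger than the support of $X$. Guess these morphisms and solve for their weights. ∎

Theorem 3 also gives sharp constants for leakage, in instances with arbitrary states and actions. The upper bound below refines the subsampling idea of [4].

**Corollary 3.** *Let $M$ be private persuasion. Let $N$ have channel set $[k]$, where receiver $i$ always sees channel $i$ and at most one other channel, under any joint distribution. The additive price is at most $1+\sqrt2$, and this constant is best possible.*

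*Proof.* Here a partial morphism is a set of views in which no two comparable views belong to different receivers. Put $s=\sqrt2-1$, so that $(1-s^2)/2=s$.

Mark each receiver independently with probability $s$. Select $(i,\{i\})$ if $i$ is marked. For each pair $\{i,j\}$, choose between $(i,\{i,j\})$ and $(j,\{i,j\})$ as follows.

- If exactly one of $i,j$ is marked, select that receiver's view.
- If neither is marked, select one of the two views by a fair coin.
- If both are marked, select neither.

The selected views of $N$ form a partial morphism. Each is selected with probability $s$, because $s(1-s)+(1-s)^2/2=s$. By Theorem 3, the price is at most $1/s=1+\sqrt2$.

For the lower bound, let each receiver see no other channel with probability $\beta=s/(1+s)$, and a uniformly random other channel otherwise. Suppose a partial morphism $\phi$ contains $tk$ singleton views. Each pair $\{i,j\}$ contributes at most one view, and none if both its singletons are present. Hence
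$$\sum_i\Pr[Y_i\in\operatorname{dom}\phi]\le\beta tk+\frac{1-\beta}{k-1}\left[\binom k2-\binom{tk}2\right]\le k\left[\beta t+(1-\beta)\frac{1-t^2}2\right]+\frac12.$$
The last bracket is maximized at $t=s$, where it equals $s$. Summing (2) over the receivers shows that the price is at least $k/(sk+1/2)$. This tends to $1+\sqrt2$. ∎

## 8. Noisy media

A **medium** $W$ is a memoryless channel with finite alphabets, input $T$ and outputs $Z_1,\dots,Z_k$. The sender may use it any finite number of times, and receiver $i$ sees his own outputs. Define $V(W)$ as before, taking the supremum over the number of uses as well. We assume each receiver's channel has positive capacity.

Following Körner and Marton [10], $i$ is *less noisy* than $j$ if $I(U;Z_i)\ge I(U;Z_j)$ for every Markov chain $U\to T\to(Z_i,Z_j)$. When the input is a bit vector and each receiver sees a subset of its coordinates, this is information domination.

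We use the following form of the wiretap theorem.

> **Wiretap theorem** [11, 12]. Suppose $i$ is not less noisy than $j$. For every $b$ and $\delta>0$, there is a randomized block encoding of $b$-bit messages with two properties. Receiver $j$ decodes each message with error probability at most $\delta$. For every message, the law of $i$'s output is within total variation distance $\delta$ of one fixed law.

Positivity of the secrecy capacity is due to Csiszár and Körner [11], and it holds with strong secrecy [12]. The stated form follows by using only $b$ of the message bits, randomizing the rest, and applying Pinsker's inequality.

**Theorem 5.** *Let $M$ be deterministic, with no blind receivers. Then $V(W)\ge V(M)$ for every instance with finite $\Omega$ and continuous $v$ if and only if $(i,j)\in S_M$ whenever $i\ne j$ and $i$ is less noisy than $j$.*

*Proof of necessity.* The less noisy relation persists under repeated use. To see this, replace $j$'s outputs by $i$'s one coordinate at a time. At each step, apply the chain rule and the definition conditionally on the other coordinates.

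Suppose $i$ is less noisy than $j$ but $(i,j)\notin S_M$. Take a uniform binary state and $v=h(q_i)-h(q_j)$, where $h$ is entropy in bits. Then $V(W)\le0$. Under $M$, revealing the state on a channel in $B_j\setminus B_i$ gives payoff 1.

*Proof of sufficiency.* Fix a scheme $\sigma$ for $M$. By martingale convergence and continuity of $v$, it suffices to treat schemes with finitely many signals. Encode $m_j=(\sigma_c)_{c\in B_j}$ as a $b$-bit string, and let $D_j=\{i:B_i\not\supseteq B_j\}$.

If $D_j$ is empty, send $m_j$ with a code that $j$ decodes with error at most $\delta$. Otherwise, split $m_j$ into uniformly random XOR shares indexed by $i\in D_j$. Send share $(j,i)$ with a wiretap code that $j$ can decode and that hides it from $i$. The hypothesis guarantees that these codes exist. Use separate blocks and independent randomness throughout.

Fix a receiver $i$, and let $Z$ be his entire output. He decodes $m_i$ with error at most $k\delta$.

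Now replace his outputs in the blocks $(j,i)$ by independent samples from the fixed laws. This changes the joint law of $(\omega,\sigma,Z)$ by at most $k\delta$ in total variation. After the replacement, he is missing a share of every $m_j$ with $B_j\not\subseteq B_i$. Every other $m_j$ is a function of $m_i$. So, in the modified law, $Z$ is independent of $\omega$ given $m_i$.

Return to the true law and fix a state $\omega_0$. Let $Q$ and $R$ be its posterior probabilities given $m_i$ and given $Z$, respectively. Let $\hat Q$ be $Q$ evaluated at the decoded message. Put $\xi=\operatorname{sign}(R-\hat Q)$, a function of $Z$. Then
$$\mathbb E|R-\hat Q|=\mathbb E\big[\xi\,(\mathbf 1_{\omega=\omega_0}-\hat Q)\big]\le\mathbb E\big[\xi\,(\mathbf 1_{\omega=\omega_0}-Q)\big]+k\delta\le3k\delta.$$
The last step holds because the final expectation is zero in the modified law.

Hence $\mathbb E|R-Q|\le4k\delta$. As $\delta\to0$, all the posteriors converge in probability to those under $\sigma$. Continuity of $v$ completes the proof. ∎

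For example, let the sender broadcast bits. Receiver 1 sees each 1 turned into 0 with probability $1/2$. Receiver 2 sees each 0 turned into 1 with probability $1/2$. For an input with $\Pr[T=1]=0.4$, their mutual informations with the input are about $0.32$ and $0.28$ bits. For $\Pr[T=1]=0.6$ these values are exchanged. Neither receiver is less noisy, so repeated use of this one broadcast channel is as good as private persuasion in the sense of Theorem 5.

## 9. Hardness of approximation

A *separable supermajority* utility [1] partitions binary-action receivers into groups. Each group pays a nonnegative reward if the number of its adopters reaches the group's threshold.

With two states, [1] shows that exact optimization is NP-hard, although the public and private problems are tractable. It conjectures hardness of approximation. Zabarnyi [5] rules out an FPTAS for related utility classes in a more restricted receiver model.

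**Theorem 6.** *For every fixed $0<\varepsilon<1$, approximating the sender's optimal value within a factor $k^{1-\varepsilon}$ is NP-hard for separable supermajority utilities. This holds with two equally likely states, unit rewards, and deterministic structures in which each receiver sees one channel.*

*Proof.* As in the reduction of [1], we use two kinds of receiver.

- A *positive* receiver gets $-1$ and $0$ from adopting in states 0 and 1. He adopts exactly when his posterior for state 1 equals 1.
- A *negative* receiver gets $1$ and $-1$. He adopts exactly when that posterior is at most $1/2$.

Rejecting pays 0.

Given an $n$-vertex graph $\Gamma$, create one channel per vertex, and put $r=\lceil1/\varepsilon\rceil$. Create one group for each $r$-tuple $(u_1,\dots,u_r)$ of vertices. For each $t\le r$, this group has a positive receiver on channel $u_t$ and a negative receiver on each neighbour of $u_t$. The group pays 1 if all its members adopt. Thus $k\le rn^{r+1}$.

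Fix any scheme and realization. Let $I$ be the set of vertices whose channel gives posterior 1 and whose neighbours' channels all give posterior at most $1/2$. The sender's payoff is $|I|^r$. The set $I$ is independent, and it is almost surely empty in state 0. So the value is at most $\alpha(\Gamma)^r/2$. Revealing the state on a maximum independent set, and nothing elsewhere, attains this bound.

A $k^{1-\varepsilon}$ approximation of the value would therefore approximate $\alpha(\Gamma)$ within
$$(rn^{r+1})^{(1-\varepsilon)/r}\le2n^{1-\varepsilon^2}.$$
Zuckerman [13], derandomizing a result of Håstad, proved that approximating $\alpha(\Gamma)$ within $n^{1-\delta}$ is NP-hard for every $\delta>0$. Take $\delta=\varepsilon^2/2$. ∎

## 10. Scope

The test instances for Theorems 1–4 use a number of states that grows with the number of views. We do not determine the exact price for a fixed number of states. Theorem 5 compares a noisy medium with a deterministic structure, and we do not characterize the comparison of two noisy media.
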